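\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\stex}{\mathcal{X}}
\newcommand{\dy}{\mathcal{D}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Stretching and rotation on a line: a short proof]{A short proof of the bound for quasiconformal stretching and rotation on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirviniemi, Prause and Saksman proved that the complex stretching exponents of a planar quasiconformal mapping lie in the disk $\overline{B}(1/(1-k^4),k^2/(1-k^4))$ at almost every point of a line. We give a short proof which needs neither dimension bounds for quasicircles nor thermodynamic formalism. Along a holomorphic motion the exponents become holomorphic functions of the parameter. An area count shows that their real parts are at least $1/2$, the law of large numbers shows that their derivatives vanish at the origin, and the Schwarz lemma gives the disk.
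\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Consider a $K$-quasiconformal mapping $\phi:\C\to\C$, and write $k=(K-1)/(K+1)$. How fast $\phi$ stretches and spirals at a point $x$ is recorded by the quotient
\begin{equation}\label{eq:quotient}
\frac{\log(\phi(x+t)-\phi(x))}{\log t},\qquad 0<t<1,
\end{equation}
where the logarithm is chosen continuously in $t$. Its accumulation points as $t\to0$ are the \emph{complex stretching exponents} of $\phi$ at $x$. They form a set $\stex_\phi(x)$, which is the same for all branches of the logarithm. An exponent $\alpha(1+i\gamma)$ corresponds to stretching like $t^\alpha$ together with rotation at the rate $\gamma$.

Astala, Iwaniec, Prause and Saksman \cite{AIPS} found the sharp multifractal bounds for these exponents. For general sets of dimension one, their bounds lead to the disk with diameter $[1/(1+k),1/(1-k)]$. Hirviniemi, Prause and Saksman showed that on a line one may replace $k$ by $k^2$.

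\begin{theorem}[{\cite[Theorem 1]{HPS}}]\label{th:main}
If $\phi:\C\to\C$ is $K$-quasiconformal and $k=(K-1)/(K+1)$, then
\[
\stex_\phi(x)\subset\overline{B}\Big(\frac{1}{1-k^4},\frac{k^2}{1-k^4}\Big)
\quad\text{for Lebesgue almost every }x\in\R.
\]
\end{theorem}

\noindent In particular, the rate of rotation is almost everywhere quadratically small in $k$.

\begin{corollary}[{\cite[Corollary 2]{HPS}}]\label{co:rotation}
Under the same assumptions, almost every $x\in\R$ satisfies
\[
\limsup_{t\to0+}\left|\frac{\arg(\phi(x+t)-\phi(x))}{\log|\phi(x+t)-\phi(x)|}\right|\leq\frac{k^2}{\sqrt{1-k^4}}.
\]
\end{corollary}

The purpose of this note is to give a simpler proof of Theorem \ref{th:main}. The proof in \cite{HPS} builds self-similar Cantor sets from coverings of the exceptional set, and places them on quasicircles by the extended $\lambda$-lemma. It then applies a quadratic bound for the dimension of quasicircles \cite{BP,Smi}, and returns to the exponents through the variational principle for the pressure. Such dimension estimates have since been streamlined and extended by means of inf-harmonic functions \cite{FRY,NP,MY}, but we are not aware of another proof of Theorem \ref{th:main}.

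We use none of these tools and argue at a single point $x$. The disk in Theorem \ref{th:main} is the set $\{w:|1-1/w|\leq k^2\}$. After $\phi$ is embedded in a holomorphic motion, each exponent at $x$ takes the form $\tau(k)$, where $\tau$ is holomorphic in the unit disk $\D$ and $\tau(0)=1$. We show that for almost every $x$ these functions satisfy
\[
\Re\tau\geq\tfrac12\qquad\text{and}\qquad\tau'(0)=0.
\]
The first property holds because disjoint disks have disjoint images. The second holds because the dyadic difference quotients of a function on a line form a martingale. Thus $1-1/\tau$ is bounded by $1$ and vanishes to second order at the origin, and the theorem follows.

Several ingredients are borrowed. The combination of a holomorphic motion with an area bound is due to Astala \cite{Astala}, and the holomorphic dependence of complex exponents is exploited in \cite{AIPS}. Gaining $k^2$ from a vanishing derivative goes back to Smirnov \cite{Smi}. Our last step is the Schwarz lemma argument of \cite[Lemma 4]{HPS}, which is applied there to an averaged quantity. The martingale is the one familiar from the work of Makarov \cite{Mak} on Bloch functions and of Anderson and Pitt \cite{AP} on Zygmund functions, and Ivrii \cite{Ivrii} has used Bloch martingales in connection with quasicircles. What we add is the observation that the law of large numbers gives $\tau'(0)=0$ pointwise, so that no averaging of exponents and no dimension theory is needed.

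\section{Prerequisites}\label{se:prereq}

A homeomorphism $f\in W^{1,2}_{loc}(\C)$ of the plane is \emph{$K$-quasiconformal} if $f_{\overline z}=\mu f_z$ almost everywhere, with $\|\mu\|_\infty\leq k=(K-1)/(K+1)$. The function $\mu$ is its \emph{Beltrami coefficient}. We need only two standard facts about such mappings.

\smallskip

\noindent\emph{Quasisymmetry} \cite[Theorem 3.5.3]{AIM}. For each $0\leq\rho<1$ there is an increasing homeomorphism $\eta_\rho$ of $[0,\infty)$ such that every quasiconformal $f:\C\to\C$ with $\|\mu\|_\infty\leq\rho$ satisfies
\begin{equation}\label{eq:qs}
|f(z_1)-f(z_0)|\leq\eta_\rho(s)\,|f(z_2)-f(z_0)|
\quad\text{if}\quad|z_1-z_0|\leq s|z_2-z_0|.
\end{equation}

\noindent\emph{The Ahlfors--Bers theorem} \cite{AhBe}. Let $\|\nu\|_\infty\leq1$. For each $\lambda\in\D$ there is a unique quasiconformal mapping $\phi_\lambda:\C\to\C$ which fixes $0$ and $1$ and has Beltrami coefficient $\lambda\nu$. Moreover, $\phi_\lambda(z)$ is continuous in $(\lambda,z)$ and holomorphic in $\lambda$.

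\smallskip

We also recall the Borel--Carath\'eodory inequality: if $g$ is holomorphic in $\D$ and $0<r<\rho<1$, then
\begin{equation}\label{eq:BC}
\max_{|\lambda|\leq r}|g(\lambda)|\leq\frac{2r}{\rho-r}\max_{|\lambda|\leq\rho}|\Re g(\lambda)|+\frac{\rho+r}{\rho-r}\,|g(0)|.
\end{equation}

Lebesgue measure on $\R$ is denoted by $m$, and the length of an interval $I$ by $|I|$. For $n\geq0$, let $\dy_n$ be the partition of $[0,1)$ into the intervals $[j2^{-n},(j+1)2^{-n})$, and let $I_n(x)$ be the member of $\dy_n$ containing $x$.

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

If $k=0$, then $\phi$ is a similarity and $\stex_\phi(x)=\{1\}$, so let $k>0$. By translation it suffices to treat $x\in[0,1)$. Post-composition with a similarity does not change the exponents, so we may assume that $\phi$ fixes $0$ and $1$. Let $\mu$ be the Beltrami coefficient of $\phi$, and apply the Ahlfors--Bers theorem with $\nu=\mu/k$. Then $\phi_0$ is the identity and $\phi_k=\phi$.

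For an interval $I=[a,b)$ put
\[
\Delta_I(\lambda)=\phi_\lambda(b)-\phi_\lambda(a).
\]
As a function of $(a,b,\lambda)$, this is continuous and zero-free on the convex set $\{a<b,\ |\lambda|<1\}$, and it equals $|I|$ when $\lambda=0$. Hence it has a continuous logarithm $L_I(\lambda)$, holomorphic in $\lambda$, with $L_I(0)=\log|I|$. Note that $L_{[0,1)}\equiv0$, and that $L_{[x,x+t)}(k)$ is an admissible choice of the numerator in \eqref{eq:quotient}.

We first compare neighbouring intervals.

\begin{lemma}\label{le:compare}
For each $0<r<1$ there is a constant $C_r$, depending only on $r$, such that if $I\cap J\neq\emptyset$ and $1/2\leq|I|/|J|\leq2$, then
\[
|L_I(\lambda)-L_J(\lambda)|\leq C_r\quad\text{for }|\lambda|\leq r.
\]
\end{lemma}

\begin{proof}
Let $\rho=(1+r)/2$ and $|\lambda|\leq\rho$. Both endpoints of $J$ lie within $3|I|$ of the left endpoint of $I$, so \eqref{eq:qs} gives $|\Delta_J(\lambda)|\leq2\eta_\rho(3)|\Delta_I(\lambda)|$. The same holds with $I$ and $J$ interchanged. Thus $g=L_I-L_J$ satisfies $|\Re g(\lambda)|\leq\log(2\eta_\rho(3))$ and $|g(0)|\leq\log2$. Now apply \eqref{eq:BC}.
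\end{proof}

For $x\in[0,1)$ and $n\geq1$ define the holomorphic functions
\[
\tau_{x,n}(\lambda)=\frac{L_{I_n(x)}(\lambda)}{\log2^{-n}},\qquad\lambda\in\D.
\]
Clearly $\tau_{x,n}(0)=1$. Applying Lemma \ref{le:compare} along the chain $I_0(x)\supset\dots\supset I_n(x)$ gives
\begin{equation}\label{eq:normal}
|\tau_{x,n}(\lambda)|\leq C_r/\log2\quad\text{for }|\lambda|\leq r.
\end{equation}
If $2^{-n}\leq t<2^{1-n}$, the lemma also applies to $[x,x+t)$ and $I_n(x)$, while $\log t=\log2^{-n}+O(1)$. Together with \eqref{eq:normal} this shows that, as $t\to0$,
\begin{equation}\label{eq:dyadic}
\frac{L_{[x,x+t)}(k)}{\log t}=\tau_{x,n}(k)+O(1/n).
\end{equation}

The next two lemmas provide the two properties announced in the introduction.

\begin{lemma}\label{le:area}
Fix $\lambda\in\D$. Then $\liminf_{n\to\infty}\Re\tau_{x,n}(\lambda)\geq1/2$ for almost every $x\in[0,1)$.
\end{lemma}

\begin{proof}
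For $I\in\dy_n$ let $B_I$ be the open disk with diameter $I$, let $z_I$ be its centre, and let $R_I$ be the distance from $\phi_\lambda(z_I)$ to $\phi_\lambda(\partial B_I)$. By \eqref{eq:qs} we have $|\Delta_I(\lambda)|\leq2\eta_{|\lambda|}(1)R_I$. The disks $B(\phi_\lambda(z_I),R_I)\subset\phi_\lambda(B_I)$ are disjoint and lie in the bounded set $\phi_\lambda(\D)$. Comparing areas, we get
\[
\sum_{I\in\dy_n}|\Delta_I(\lambda)|^2\leq A_\lambda,
\]
with $A_\lambda$ independent of $n$. Hence, for any $\varepsilon>0$, at most $A_\lambda2^{(1-\varepsilon)n}$ intervals $I\in\dy_n$ have $|\Delta_I(\lambda)|^2>2^{-(1-\varepsilon)n}$. Equivalently,
\begin{equation}\label{eq:bad1}
m\big\{x\in[0,1):\Re\tau_{x,n}(\lambda)<(1-\varepsilon)/2\big\}\leq A_\lambda2^{-\varepsilon n}.
\end{equation}
The claim follows from the Borel--Cantelli lemma, applied with $\varepsilon=1/2,1/3,\dots$
\end{proof}

\begin{lemma}\label{le:lln}
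For almost every $x\in[0,1)$ we have $\tau_{x,n}'(0)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $M_n(x)=L_{I_n(x)}'(0)$, so that $M_0=0$. We must show that $M_n/n\to0$ almost everywhere. By Lemma \ref{le:compare} and Cauchy's estimate,
\begin{equation}\label{eq:increments}
|M_{n+1}-M_n|\leq H:=2C_{1/2}.
\end{equation}
Let $v(z)=\partial_\lambda\phi_\lambda(z)|_{\lambda=0}$. Since $\phi_0$ is the identity,
\[
L_{[a,b)}'(0)=\frac{v(b)-v(a)}{b-a}.
\]
The difference quotient over an interval is the average of the quotients over its two halves. Therefore $M_{n+1}-M_n$ has mean zero on each interval of $\dy_n$, while $M_0,\dots,M_n$ are constant there. In other words, $(M_n)$ is a martingale. Its increments are thus orthogonal in $L^2[0,1)$, and $\int_0^1|M_n|^2\,dx\leq H^2n$.

We finish as in the classical proof of the strong law of large numbers. Since
\[
\int_0^1\sum_{j\geq1}\Big|\frac{M_{j^2}}{j^2}\Big|^2dx\leq\sum_{j\geq1}\frac{H^2}{j^2}<\infty,
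\]
we have $M_{j^2}/j^2\to0$ almost everywhere. For $j^2\leq n<(j+1)^2$, the bound \eqref{eq:increments} gives $|M_n|/n\leq(|M_{j^2}|+2jH)/j^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose a countable dense set $\Lambda\subset\D$. Almost every $x\in[0,1)$ satisfies the conclusion of Lemma \ref{le:lln}, as well as that of Lemma \ref{le:area} for all $\lambda\in\Lambda$. Fix such an $x$, and let $w\in\stex_\phi(x)$.

By \eqref{eq:dyadic}, $\tau_{x,n}(k)\to w$ along a subsequence. By \eqref{eq:normal} and Montel's theorem, a further subsequence of $\tau_{x,n}$ converges locally uniformly in $\D$ to a holomorphic function $\tau$. Then
\[
\tau(k)=w,\qquad\tau(0)=1,\qquad\tau'(0)=0.
\]
Moreover, $\Re\tau\geq1/2$ on $\Lambda$, and hence on $\D$ by continuity. This says that $|\tau-1|\leq|\tau|$. Consequently $h=1-1/\tau$ is holomorphic in $\D$, with $|h|\leq1$ and $h(0)=h'(0)=0$. The Schwarz lemma gives $|h(k)|\leq k^2$, that is,
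\[
|w-1|\leq k^2|w|.
\]
Squaring, we obtain $(1-k^4)|w|^2-2\Re w+1\leq0$, which is the same as
\[
\Big|w-\frac{1}{1-k^4}\Big|\leq\frac{k^2}{1-k^4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:rotation}]
By \eqref{eq:normal} and \eqref{eq:dyadic}, the quotient \eqref{eq:quotient} stays bounded as $t\to0$. For almost every $x$, each of its accumulation points $w$ satisfies $|1-1/w|\leq k^2$. Hence $|\arg w|\leq\arcsin k^2$, and so $|\Im w|/\Re w\leq k^2/\sqrt{1-k^4}$.
\end{proof}

\section{Further comments and discussion}\label{se:comments}

Lemma \ref{le:area} alone would give $|1-1/w|\leq k$, which is the disk for general one-dimensional sets mentioned in the introduction. The whole gain from $k$ to $k^2$ comes from Lemma \ref{le:lln}. That lemma is a weak form of known results: the velocity field $v$ belongs to the Zygmund class (see \cite{Rei}), and difference quotients of Zygmund functions satisfy an iterated logarithm bound \cite{AP}. We proved it directly because the estimate $M_n=o(n)$ is all that is required.

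In \cite{HPS} the pressure estimates serve a second purpose, namely to prove that $\dim\phi(A)\geq1-k^2$ whenever $A\subset\R$ has Hausdorff dimension $\dim A=1$. This application is not lost in the present approach. It suffices to replace the law of large numbers by Azuma's inequality \cite{Azuma}, which states that a real martingale with $X_0=0$ and increments bounded by $H$ satisfies $\mathbb{P}(|X_n|\geq s)\leq2\exp(-s^2/(2nH^2))$ for $s>0$.

\begin{proposition}\label{pr:quant}
There is an absolute constant $c$ with the following property. For $\phi$ as in Theorem \ref{th:main} and $0<\varepsilon<1$, there is a set $E\subset\R$ with $\dim E\leq1-\varepsilon$ such that
\[
|w-1|\leq k(k+c\sqrt\varepsilon)\,|w+\varepsilon|
\quad\text{for all }x\in\R\setminus E\text{ and }w\in\stex_\phi(x).
\]
\end{proposition}

\begin{proof}
We keep the reductions and notation of Section \ref{se:proof}, and set $c=2H/\sqrt{\log2}$. Azuma's inequality for $\Re M_n$ and $\Im M_n$ gives $m\{|M_n|>s\}\leq4\exp(-s^2/(4nH^2))$. With $s=c\sqrt\varepsilon\,n\log2$ this reads
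\begin{equation}\label{eq:bad2}
m\big\{x\in[0,1):|\tau_{x,n}'(0)|>c\sqrt\varepsilon\big\}\leq4\cdot2^{-\varepsilon n}.
\end{equation}
The set in \eqref{eq:bad2} is a union of $O(2^{(1-\varepsilon)n})$ intervals of length $2^{-n}$. Hence the points belonging to it for infinitely many $n$ form a set of dimension at most $1-\varepsilon$. The same is true of \eqref{eq:bad1} for each $\lambda\in\Lambda$. Let $E$ be the union of these countably many exceptional sets.

For $x\in[0,1)\setminus E$ and $w\in\stex_\phi(x)$, choose $\tau$ as in the proof of Theorem \ref{th:main}. Now $\Re\tau\geq(1-\varepsilon)/2$ and $|\tau'(0)|\leq c\sqrt\varepsilon$. Thus $h=(\tau-1)/(\tau+\varepsilon)$ satisfies $|h|\leq1$, $h(0)=0$ and $|h'(0)|\leq c\sqrt\varepsilon$. The Schwarz--Pick lemma for $h(\lambda)/\lambda$ yields $|h(k)|\leq k(k+|h'(0)|)$, as required.
\end{proof}

\begin{corollary}[{\cite[Theorem 3]{HPS}}]
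If $\phi$ is as in Theorem \ref{th:main} and $A\subset\R$ has $\dim A=1$, then $\dim\phi(A)\geq1-k^2$.
\end{corollary}

\begin{proof}
Take $\varepsilon$ so small that $q=k(k+c\sqrt\varepsilon)<1$, and put $\beta=(1+\varepsilon)/(1-q)$. Outside the set $E$ of Proposition \ref{pr:quant}, all exponents satisfy $|w|<\beta$. So for each $x\notin E$ there is an integer $j\geq1$ such that $|\phi(x+t)-\phi(x)|\geq t^\beta$ for $0<t<1/j$. Sorting the points by $j$, and then into intervals shorter than $1/j$, we split $A\setminus E$ into countably many sets on each of which $|\phi(y)-\phi(x)|\geq|y-x|^\beta$. Therefore
\[
\dim\phi(A)\geq\frac{\dim(A\setminus E)}{\beta}=\frac1\beta,
\]
and $1/\beta\to1-k^2$ as $\varepsilon\to0$.
\end{proof}

We make no claim that Proposition \ref{pr:quant} is sharp. For dimension distortion of subsets of the line of dimension less than one, see \cite{PrSm} when $\phi(\R)=\R$ and \cite{NP} in general.

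\begin{thebibliography}{99}

\bibitem{AhBe} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. (2) \textbf{72} (1960), 385--404.

\bibitem{AP} J. M. Anderson and L. D. Pitt, \emph{Probabilistic behaviour of functions in the Zygmund spaces $\Lambda^*$ and $\lambda^*$}, Proc. London Math. Soc. (3) \textbf{59} (1989), 558--592.

\bibitem{Astala} K. Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. \textbf{173} (1994), 37--60.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{AIPS} K. Astala, T. Iwaniec, I. Prause and E. Saksman, \emph{Bilipschitz and quasiconformal rotation, stretching and multifractal spectra}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015), 113--154.

\bibitem{Azuma} K. Azuma, \emph{Weighted sums of certain dependent random variables}, T\^ohoku Math. J. (2) \textbf{19} (1967), 357--367.

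\bibitem{BP} J. Becker and Ch. Pommerenke, \emph{On the Hausdorff dimension of quasicircles}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{12} (1987), 329--333.

\bibitem{FRY} A. Fuhrer, T. Ransford and M. Younsi, \emph{Holomorphic motions, dimension, area and quasiconformal mappings}, J. Math. Pures Appl. \textbf{177} (2023), 455--483.

\bibitem{HPS} O. Hirviniemi, I. Prause and E. Saksman, \emph{Stretching and rotation of planar quasiconformal mappings on a line}, Potential Anal., published online 2021, doi:10.1007/s11118-021-09970-9; arXiv:2007.07735.

\bibitem{Ivrii} O. Ivrii, \emph{On Makarov's principle in conformal mapping}, arXiv:1604.05619.

\bibitem{Mak} N. G. Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. \textbf{1} (1990), 1--56.

\bibitem{MY} K. Menssen and M. Younsi, \emph{Holomorphic motions, Assouad dimension and quasiconformal mappings}, arXiv:2609.19522.

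\bibitem{NP} P. Nissinen and I. Prause, \emph{On quasiconformal dimension distortion for subsets of the real line}, arXiv:2402.01291.

\bibitem{PrSm} I. Prause and S. Smirnov, \emph{Quasisymmetric distortion spectrum}, Bull. Lond. Math. Soc. \textbf{43} (2011), 267--277.

\bibitem{Rei} H. M. Reimann, \emph{Ordinary differential equations and quasiconformal mappings}, Invent. Math. \textbf{33} (1976), 247--270.

\bibitem{Smi} S. Smirnov, \emph{Dimension of quasicircles}, Acta Math. \textbf{205} (2010), 189--197.

\end{thebibliography}

\end{document}
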